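\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\J}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
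\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The Matsushima--Lichnerowicz theorem for the full automorphism algebra of a generalized K\"ahler manifold of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goto proved that the Lie algebra $\fg_\J$ of automorphisms of a compact generalized complex manifold $(M,\J)$ is reductive if $H^1(M,\C)=0$ and $\J$ belongs to a generalized K\"ahler structure of symplectic type with constant scalar curvature. Later extensions concern only automorphisms that have an invariant potential. We describe the whole of $\fg_\J$ for every compact twisted generalized K\"ahler manifold whose scalar curvature with respect to an adapted volume form is constant. Nothing is assumed about the type or the topology. We show that $\fg_\J=\fa\oplus(\fk^\C\ltimes\fn)$, where $\fa$ is central, $\fk$ is compact, and $\fn$ is a nilpotent ideal on which the modular vector field has positive weights. In the symplectic type case $\fn=0$, so Goto's theorem holds for every first Betti number. In general $\fn$ can be nonzero. We deduce non-existence results on manifolds such as $\C P^2\times SU(3)$, which have no symplectic form, and we extend the decomposition to generalized extremal K\"ahler manifolds.
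\end{abstract}

\section{Introduction}

By the theorems of Matsushima \cite{Ma} and Lichnerowicz \cite{Lic}, the holomorphic vector fields of a compact K\"ahler manifold with constant scalar curvature form a reductive Lie algebra. Calabi \cite{Ca} found the corresponding decomposition for extremal metrics. In generalized K\"ahler geometry the complex structure and the K\"ahler form are replaced by commuting generalized complex structures $\J$ and $\J_\psi$, possibly twisted by a closed $3$-form $H$ \cite{Gu3}. The role of the holomorphic vector fields is taken by the first Lie algebroid cohomology $\fg_\J$ of $\J$. The classes that have a potential function form the reduced subalgebra $\fg_0$.

When $\J_\psi$ is of symplectic type, Goto defined the scalar curvature as a moment map \cite{Go2}. He proved in \cite{Go3} that $\fg_0$ is reductive if this curvature is constant, and concluded that $\fg_\J$ is reductive if moreover $H^1(M,\C)=0$. Apostolov, Streets and Ustinovskiy \cite{ASU1} sharpened this to a statement about the reduced automorphism group of the underlying holomorphic Poisson manifold. See \cite{APS} for the relation with K-stability.

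For structures of arbitrary type the scalar curvature $S$ depends on a volume form $\mu$ \cite{Go4}. The pair $(\J_\psi,\mu)$ has a canonical infinitesimal symmetry, whose vector part $\xi$ is the modular vector field. The volume form is \emph{adapted} if this symmetry also preserves $\J$. This is the condition under which $S$ is shown to be a moment map in \cite{ASU2}. In the symplectic type case the symplectic volume form is adapted and has $\xi=0$. The most general Matsushima--Lichnerowicz theorem known to us is \cite[Theorem 7.3]{ASU2}. It allows arbitrary type, and it describes the elements of $\fg_0$ whose potentials are $\xi$-invariant. The reductivity theorems of Inoue \cite{In} and Lahdili \cite{La} for weighted K\"ahler metrics also concern only a centralizer.

The moment map argument does not reach the classes without a potential, nor the classes that are moved by $\xi$. In this paper we treat both. For the first we extend Gualtieri's generalized K\"ahler identities \cite{Gu1} to the Lie algebroid complex of $\J_\psi$, where the Lie derivative $L_\xi$ appears as the curvature term. For the second we prove an integral identity that determines the sign of the weights of $\xi$.

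The plan of the paper is the following. Section \ref{s:gk} fixes notation. In Section \ref{s:scal} we prove the K\"ahler identities and characterize adapted volume forms by the type of a Ricci tensor. In Section \ref{s:lie} we construct a compact subalgebra $\fk$ and a central subalgebra $\fa$ of $\fg_\J$. Section \ref{s:main} contains the main theorem. We write $i=\sqrt{-1}$.

\medskip
\noindent{\sc Theorem} \ref{t:main}. {\it Let $(M,\J,\J_\psi)$ be a compact connected twisted generalized K\"ahler manifold with an adapted volume form whose scalar curvature is constant. Then the derivation $iL_\xi$ of $\fg_\J$ is diagonalizable with nonnegative eigenvalues, and its kernel is the reductive Lie algebra $\fa\oplus\fk^\C$. Hence
$$\fg_\J=\fa\oplus(\fk^\C\ltimes\fn),$$
where the sum $\fn$ of the positive eigenspaces is a nilpotent ideal.}

\medskip
\noindent The part of this statement covered by \cite{ASU2} is the equality $\fg_0\cap\ker L_\xi=\fk^\C$. The case $\xi=0$ removes the topological hypothesis from the main theorem of \cite{Go3}.

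\medskip
\noindent{\sc Theorem} \ref{t:closed}. {\it Suppose that $\J_\psi$ is defined by a $d_H$-closed pure spinor $\psi$, as happens in the symplectic type case. If the scalar curvature for the volume form of $\psi$ is constant, then $\fg_\J=\fa\oplus\fk^\C$ is reductive.}

\medskip
\noindent For a general adapted volume form with constant scalar curvature, we show that $\fg_\J$ is reductive if and only if it is unimodular, provided that $H$ is exact or a condition on Chern classes holds (Theorem \ref{t:inner}). In Section \ref{s:ex} we apply this to the generalized complex structure $\J_\sigma$ of a holomorphic Poisson structure $\sigma$ on $\C P^2$.

\medskip
\noindent{\sc Theorem} \ref{t:cp2}. {\it Suppose that the cubic $\sigma=0$ consists of three concurrent lines, not necessarily distinct. Let $(Y,\J_Y,\J_Y')$ be a compact connected twisted generalized K\"ahler manifold with $b_2(Y)=0$, possibly a point. Then $\J=\J_\sigma\times\J_Y$ belongs to generalized K\"ahler structures $(\J,\J_\psi)$ on $\C P^2\times Y$, but none of them has an adapted volume form with constant scalar curvature.}

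\medskip
\noindent When $Y$ is a point, the type is symplectic and $\mu$ is the symplectic volume form, this is known from \cite{Go3,ASU1}. Section \ref{s:ex} also shows that $\fn$ can be nonzero, that adaptedness cannot be omitted, and that $\fg_\J$ is abelian for steady generalized K\"ahler--Ricci solitons. Section \ref{s:ext} treats extremal structures.

\section{Generalized K\"ahler structures and bihermitian structures}\label{s:gk}

\subsection{Twisted generalized complex structures}
We refer to \cite{Gu2} for this subsection. Throughout, $M$ is compact and connected and $H$ is a closed real $3$-form. The bundle $E=T_M\oplus T_M^*$ has the projection $\pi$ to $T_M$, the pairing $\la X+\theta,Y+\tau\ra_E=\frac12(\theta(Y)+\tau(X))$, and the Dorfman bracket
$$[X+\theta,Y+\tau]=[X,Y]+L_X\tau-\iota_Yd\theta+\iota_Y\iota_XH .$$
On an isotropic subbundle this is the Courant bracket. The operator $[e,\cdot\,]$ is a derivation of the bracket and of the pairing, and it vanishes if $e$ is a closed $1$-form. From $[e,x]+[x,e]=2d\la e,x\ra_E$ we get
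\begin{equation}\label{e:dorf}
-\la[e,x],y\ra_E=\pi(x)\la e,y\ra_E-\pi(y)\la e,x\ra_E-\la e,[x,y]\ra_E .
\end{equation}

Sections of $E$ act on forms by $(X+\theta)\cdot\phi=\iota_X\phi+\theta\wedge\phi$. With $d_H=d-H\wedge$, the section $[e,x]$ acts as $[\{d_H,e\},x]$, where braces denote anticommutators. The Mukai pairing $\la\phi,\phi'\ra_s$ is the top degree part of $\phi^t\wedge\phi'$, where $t$ reverses the order of factors. It satisfies
\begin{equation}\label{e:mukai}
\la e\cdot\phi,\phi'\ra_s=\la\phi,e\cdot\phi'\ra_s,\qquad
\la d_H\phi,\phi'\ra_s+\la\phi,d_H\phi'\ra_s=d\,b(\phi,\phi'),
\end{equation}
where $b$ is a form-valued pairing that is bilinear over functions.

Let $\J$ be a generalized complex structure. Its $(-i)$-eigenbundle $\cL_\J$ is a Lie algebroid, and is the annihilator of a line bundle $K_\J$ of pure spinors. We identify $\ol\cL_\J$ with $\cL_\J^*$ by $2\la\,,\ra_E$. The Lie algebroid complex $(\Gamma(\wedge^\bullet\ol\cL_\J),\db_\J)$ is elliptic. We denote its cohomology by $H^\bullet_\J$. By \eqref{e:dorf}, the operator $[e,\cdot\,]$ preserves $\cL_\J$ if and only if the $\ol\cL_\J$-component of $e$ is $\db_\J$-closed.

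\subsection{Generalized K\"ahler structures}
A generalized K\"ahler structure is a commuting pair $(\J,\J_\psi)$ such that $\la-\J\J_\psi\,\cdot,\cdot\ra_E$ is positive definite. The subscript $\psi$ refers to local pure spinors, whose type is arbitrary and may jump. We write $\cL_\psi$ and $K_\psi$ for the bundles of $\J_\psi$.

We use Gualtieri's bihermitian description \cite{Gu3}. After a $b$-field transformation, which changes $H$ by an exact form, the $\pm1$-eigenbundles of $-\J\J_\psi$ are $C_\pm=\{X_\pm:=X\pm gX\}$ for a Riemannian metric $g$, and
$$\J X_\pm=(I_\pm X)_\pm,\qquad \J_\psi X_\pm=\pm(I_\pm X)_\pm .$$
Here $I_\pm$ are integrable orthogonal complex structures. They are parallel for the connections $\nabla^\pm_XY=\nabla_XY\pm\frac12H(X,Y,\cdot)^\sharp$, where $\nabla$ is the Levi-Civita connection, and
\begin{equation}\label{e:bismut}
[U_+,V_-]=(\nabla^-_UV)_--(\nabla^+_VU)_+ .
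\end{equation}
We write $\Lambda^{p,q}_\pm$, $\Omega^{p,q}_\pm$, $\pa_\pm$, $\db_\pm$ for the usual objects of $I_\pm$.

A section $e=Z+\theta$ of $E\otimes\C$ will be written $e=\alpha\oplus\beta$, where $\alpha=\theta+gZ$ and $\beta=\theta-gZ$. Thus $2\la e,X_+\ra_E=\alpha(X)$ and $2\la e,X_-\ra_E=\beta(X)$, and
$$\pi(\alpha\oplus\beta)=\tfrac12(\alpha-\beta)^\sharp,\qquad
\ol\cL_\J=\Lambda^{0,1}_+\oplus\Lambda^{0,1}_-,\qquad
\ol\cL_\psi=\Lambda^{0,1}_+\oplus\Lambda^{1,0}_- .$$
For $1$-forms $\alpha,\beta$ define $2$-tensors by
$$D_+\alpha(U,V)=(\nabla^+_V\alpha)(U),\qquad D_-\beta(U,V)=(\nabla^-_U\beta)(V).$$
In an orthonormal frame,
\begin{equation}\label{e:D}
(D_+\alpha)_{jk}=\nabla_k\alpha_j+\tfrac12H_{jkl}\alpha_l,\qquad
(D_-\beta)_{jk}=\nabla_j\beta_k+\tfrac12H_{jkl}\beta_l .
\end{equation}
In particular $D_+du=D_-du$ for every function $u$.

\emph{We always decompose the first slot of a $2$-tensor by $I_+$ and the second slot by $I_-$.} The first slot of $D_+\alpha$ has the type of $\alpha$, and the second slot of $D_-\beta$ has the type of $\beta$. We write $D_\pm=D_\pm'+D_\pm''$ according to whether the remaining slot has type $(1,0)$ or $(0,1)$. Put
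$$Pu=D_+''\db_+u=D_-''\db_-u .$$
This is the $\Lambda^{0,1}_+\otimes\Lambda^{0,1}_-$-component of $D_\pm du$.

The four simultaneous eigenbundles of $\J$ and $\J_\psi$ are involutive. Together with \eqref{e:bismut}, this shows that $\db_\J u=\db_+u\oplus\db_-u$, and that a section $\alpha\oplus\beta$ of $\ol\cL_\J$ is $\db_\J$-closed exactly when
\begin{equation}\label{e:cocycle}
\db_+\alpha=0,\qquad\db_-\beta=0,\qquad D_+''\alpha=D_-''\beta .
\end{equation}

\begin{lemma}\label{l:killing}
Let $e=\alpha\oplus\beta$ be a real local section of $E$. Then $[e,\cdot\,]$ preserves $C_\pm$ if and only if $D_+\alpha=D_-\beta$. In that case $[e,\cdot\,]=L_{\pi(e)}$, and $\pi(e)$ preserves $g$ and $H$.
\end{lemma}
\begin{proof}
By \eqref{e:dorf} and \eqref{e:bismut} we have $2\la[e,U_+],V_-\ra_E=(D_+\alpha-D_-\beta)(U,V)$, which gives the first claim. Write $e=Z+\theta$ and $B=\iota_ZH-d\theta$. Then $[e,U_+]=[Z,U]_++(L_Zg+B)(U,\cdot)$. This lies in $C_+$ for all $U$ only if $L_Zg=0$ and $B=0$. Then $[e,\cdot\,]=L_Z$ and $L_ZH=dB=0$.
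\end{proof}

For a function $u$ put $X_u=\pi(\J_\psi du)=\frac12(I_++I_-)\nabla u$. We have
\begin{equation}\label{e:ham}
X_uv=-X_vu,\qquad \pa_-u-\db_+u=\pa_+u-\db_-u=i\,gX_u .
\end{equation}

\section{Generalized scalar curvature and adapted volume forms}\label{s:scal}

\subsection{Two integral formulas}
Fix a volume form $\mu=e^{-f}dV_g$. Integrals of functions are taken over $M$ with respect to $\mu$. We write $\la\,,\ra$ for the complex bilinear extension of $g$ to tensors, $(s,t)=\int\la s,\ol t\ra$ for the Hermitian $L^2$-product, and $\delta$ for the formal adjoint of $d$ with respect to $\mu$. Put $H^2_{jk}=H_{jlm}H_{klm}$ and $|H|^2=H^2_{jj}$, and define
$$R=\Ric+\nabla^2f-\tfrac14H^2+\tfrac12\delta H,\qquad
S=\Scal-\tfrac1{12}|H|^2+2\Delta f-|df|^2,$$
where $\Delta=\operatorname{tr}\nabla^2$. We write $R(\alpha,\beta)=\la R,\alpha\otimes\beta\ra$.

We call $S$ the \emph{scalar curvature} of $(\J,\J_\psi,\mu)$. By \cite[Theorem 1.2]{ASU2} it equals Goto's scalar curvature up to a constant factor. We use that fact only to compare our statements with earlier ones. The next lemma is an integrated form of standard identities of generalized Riemannian geometry (cf.\ \cite{CSW,GS}).

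\begin{lemma}\label{l:int}
For all complex $1$-forms $\alpha,\beta$ and functions $w$,
\begin{align}
\int\la D_+\alpha,D_-\beta\ra&=\int\big(\delta\alpha\,\delta\beta-R(\alpha,\beta)\big),\label{e:yano}\\
\int\la R,D_\pm\alpha\ra&=-\frac12\int\la dS,\alpha\ra .\label{e:bianchi}
\end{align}
Consequently
\begin{equation}\label{e:b2}
\begin{aligned}
-\int R(\alpha,dw)&=\int w\big(\la R,D_+\alpha\ra+\tfrac12\la dS,\alpha\ra\big),\\
-\int R(dw,\beta)&=\int w\big(\la R,D_-\beta\ra+\tfrac12\la dS,\beta\ra\big).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
Put $Q=\delta H$, so that $Q_{jk}=-\nabla_lH_{ljk}+f_lH_{ljk}$. By \eqref{e:D},
$$\la D_+\alpha,D_-\beta\ra=\nabla_k\alpha_j\nabla_j\beta_k-\tfrac12H_{jkl}\nabla_l(\alpha_j\beta_k)+\tfrac14H^2(\alpha,\beta).$$
Integrating by parts and commuting derivatives, the first term gives $\int(\delta\alpha\,\delta\beta-(\Ric+\nabla^2f)(\alpha,\beta))$. The second gives $-\frac12\int Q(\alpha,\beta)$. This proves \eqref{e:yano}.

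For a symmetric tensor $A$ put $(\dv_fA)_l=\nabla_jA_{jl}-f_jA_{jl}$. The contracted Bianchi identity and $dH=0$ give
$$\dv_f(\Ric+\nabla^2f)=\tfrac12d(\Scal+2\Delta f-|df|^2),\qquad
(\dv_fH^2)_l=-Q_{jk}H_{jkl}+\tfrac16\nabla_l|H|^2 .$$
So the symmetric part $A$ of $R$ satisfies $(\dv_fA)_l=\frac12\nabla_lS+\frac14Q_{jk}H_{jkl}$. Now
$$\la R,D_\pm\alpha\ra=A_{jk}\nabla_k\alpha_j\pm\tfrac12Q_{jk}\nabla_k\alpha_j+\tfrac14Q_{jk}H_{jkl}\alpha_l ,$$
and the middle term integrates to zero because $\delta Q=0$. This proves \eqref{e:bianchi}. To obtain \eqref{e:b2}, apply it to $D_+(w\alpha)=\alpha\otimes dw+wD_+\alpha$ and $D_-(w\beta)=dw\otimes\beta+wD_-\beta$.
\end{proof}

\subsection{Adapted volume forms and generalized K\"ahler identities}
Choose local generators $\psi$ of $K_\psi$ with $\la\psi,\ol\psi\ra_s=\kappa\mu$, where $\kappa\neq0$ is a fixed constant. There is a unique purely imaginary section $\zeta$ of $E\otimes\C$ with $d_H\psi=\zeta\cdot\psi$. Replacing $\psi$ by $e^{iq}\psi$ replaces $\zeta$ by $\zeta+i\,dq$. Hence
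$$N=-2[\zeta,\cdot\,],\qquad \xi=\pi(2i\zeta)$$
are globally defined. We call the real vector field $\xi$ the \emph{modular vector field}. Since $\{d_H,\zeta\}\psi=\la\zeta,\zeta\ra_E\,\psi$, the operator $N$ preserves $\cL_\psi$. It is imaginary, so it also preserves $\ol\cL_\psi$.

\begin{definition}[\cite{ASU2}]
The volume form $\mu$ is \emph{adapted} to $(\J,\J_\psi)$ if $N$ commutes with $\J$.
\end{definition}

The Lie algebroid complex $\cA$ of $\J_\psi$ is bigraded by $\cA^{p,q}=\Gamma(\Lambda^{0,p}_+\otimes\Lambda^{q,0}_-)$. Its differential is $d_\psi=d_1+d_2$, where $d_1$ and $d_2$ have bidegrees $(1,0)$ and $(0,1)$. As in \eqref{e:cocycle}, we have $d_1=\db_+$ on $\cA^{p,0}$, $d_2=\pa_-$ on $\cA^{0,q}$, and
\begin{equation}\label{e:d12}
d_2\alpha=-D_+'\alpha\quad(\alpha\in\cA^{1,0}),\qquad d_1\gamma=D_-''\gamma\quad(\gamma\in\cA^{0,1}).
\end{equation}
Let $d_j^*$ be the adjoints for $(\,,)$ and let $\square_j=\{d_j,d_j^*\}$. Note that $d_1^*=\delta$ on $\cA^{1,0}$ and $d_2^*=\delta$ on $\cA^{0,1}$. We let $N$ act on $\cA$ as a derivation.

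The map $a\mapsto a\cdot\psi$ identifies $\cA$ locally with the space of all forms. So the formula
$$(\cD a)\cdot\psi=(d_H-\zeta)(a\cdot\psi)$$
defines an operator $\cD$ on $\cA$. It does not depend on the normalized generator $\psi$, and $\cD1=0$. For $\zeta=0$ the following identities are those of \cite{Gu1}.

\begin{proposition}\label{p:kahler}
For every volume form,
$$\cD=d_1+d_2-\tfrac12d_1^*+\tfrac12d_2^*,\qquad
N=\{d_\psi,d_2^*-d_1^*\}=\square_2-\square_1+\{d_1,d_2^*\}-\{d_2,d_1^*\}.$$
\end{proposition}
\begin{proof}
By integrability, $d_H$ is the sum of two operators that change the degree in $\cA\cdot\psi$ by $+1$ and $-1$. The first, $d_H^+$, satisfies $d_H^+(a\cdot\phi)=d_\psi a\cdot\phi+(-1)^{\deg a}a\cdot d_H^+\phi$ \cite{Gu2}. Since $(d_H-\zeta)\psi=0$, it follows that $\cD$ is the sum of $d_\psi$ and an operator of degree $-1$.

Consider the globally defined sesquilinear form $B(a,a')=\kappa^{-1}\int_M\la a\cdot\psi,\ol{a'\cdot\psi}\ra_s$. The form $b(a\cdot\psi,\ol{a'\cdot\psi})$ in \eqref{e:mukai} is also global. So Stokes' theorem and $\ol\zeta=-\zeta$ give
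\begin{equation}\label{e:skew}
B(\cD a,a')=-B(a,\cD a').
\end{equation}
Let $a=a_1\wedge\dots\wedge a_k$ and $a'=a_1'\wedge\dots\wedge a_l'$. By \eqref{e:mukai} and the Clifford relations, the integrand of $B$ vanishes if $k\ne l$, and equals $\det(2\la a_r,\ol{a_s'}\ra_E)\,\mu$ if $k=l$. Moreover
$$2\la\alpha\oplus\gamma,\ol\alpha\oplus\ol\gamma\ra_E=\tfrac12(|\alpha|^2-|\gamma|^2).$$
Thus the spaces $\cA^{p,q}$ are $B$-orthogonal, and $B=(-1)^q2^{-p-q}(\,,)$ on $\cA^{p,q}$. Now \eqref{e:skew} shows that the part of $\cD$ of degree $-1$ is $\frac12(d_2^*-d_1^*)$.

The operator $(d_H-\zeta)^2=-\{d_H,\zeta\}+\la\zeta,\zeta\ra_E$ kills $\psi$, and its commutator with Clifford multiplication by $a$ is multiplication by $-[\zeta,a]$. Hence $N=2\cD^2$. The second formula follows, since $d_\psi$ and $d_2^*-d_1^*$ both have square zero.
\end{proof}

On functions, the proposition and \eqref{e:ham} give
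\begin{equation}\label{e:Nfun}
Nu=i\,\xi u=\delta\pa_-u-\delta\db_+u=\delta\pa_+u-\delta\db_-u=i\,\delta(gX_u).
\end{equation}
We call a real vector field a \emph{symmetry} if it preserves $g$, $H$, $I_\pm$ and $\mu$. A symmetry preserves $S$, and it commutes with $\xi$ by \eqref{e:Nfun}.

\begin{proposition}\label{p:adapted}
The volume form $\mu$ is adapted if and only if
\begin{equation}\label{e:type}
\la R,h\ra=0\quad\text{for all }h\in\Lambda^{0,1}_+\otimes\Lambda^{0,1}_- .
\end{equation}
In that case $\xi$ is a symmetry, $\{d_1,d_2^*\}=\{d_2,d_1^*\}=0$, and
\begin{equation}\label{e:bkn}
N=iL_\xi=\square_2-\square_1 .
\end{equation}
\end{proposition}
\begin{proof}
Since $N$ is imaginary, $\mu$ is adapted if and only if $N$ preserves $\cA^{1,0}$ and $\cA^{0,1}$. By Proposition \ref{p:kahler}, this means that $\{d_2,d_1^*\}:\cA^{1,0}\to\cA^{0,1}$ and its adjoint vanish. For $\alpha\in\cA^{1,0}$ and $\gamma\in\cA^{0,1}$, formulas \eqref{e:d12} and \eqref{e:yano} give
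$$(\{d_2,d_1^*\}\alpha,\gamma)=(\delta\alpha,\delta\gamma)-(D_+'\alpha,D_-''\gamma)
=(\delta\alpha,\delta\gamma)-(D_+\alpha,D_-\gamma)=\int R(\alpha,\ol\gamma).$$
This proves the equivalence.

Suppose that $\mu$ is adapted. Lemma \ref{l:killing}, applied to $2i\zeta$, shows that $N=iL_\xi$ and that $\xi$ preserves $g$ and $H$. It preserves $\J$, hence $I_\pm$. By \eqref{e:Nfun} we have $\int\xi u=0$ for all $u$, so $\xi$ preserves $\mu$. Finally $N$ preserves the bigrading, and the remaining claims follow by separating bidegrees in Proposition \ref{p:kahler}.
\end{proof}

\emph{From now on $\mu$ is adapted unless stated otherwise}, and $N$ denotes $iL_\xi$ on all tensors.

\section{Lie algebras of generalized K\"ahler manifolds}\label{s:lie}

\subsection{The Lie algebra $\fg_\J$ and the reduced Lie algebra $\fg_0$}
Following \cite{Go3}, the \emph{Lie algebra of automorphisms} of $(M,\J)$ is $\fg_\J=H^1_\J$, with the bracket induced from $\ol\cL_\J$.

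We shall use its action on all of $H^\bullet_\J$. If $a\in\Gamma(\ol\cL_\J)$ is closed, then $[a,\cdot\,]$ preserves both $\ol\cL_\J$ and $\cL_\J$, so it acts on the Lie algebroid complex. A section $x$ of $\cL_\J$ acts on $\wedge^\bullet\cL_\J^*$ by Cartan's formula $\{\db_\J,\iota_x\}$, hence trivially on cohomology. Since $\db_\J u-du$ is a section of $\cL_\J$ and $[du,\cdot\,]=0$, exact sections act trivially too. We obtain a complex linear representation
$$\rho:\fg_\J\to\operatorname{End}(H^\bullet_\J),$$
which is the adjoint representation in degree one. The real section $a+\ol a$ preserves $\J$ and also induces $\rho([a])$.

Give $H^\bullet_\J$ the $L^2$-product of harmonic representatives. If $Z$ is a symmetry, then $L_Z$ is skew-adjoint and commutes with $\db_\J$. So it induces a skew-Hermitian operator on $H^\bullet_\J$ and a derivation of $\fg_\J$. In particular $N$ is a diagonalizable derivation of $\fg_\J$ with real eigenvalues.

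For a complex function $u$ put
$$a_u=\J_\psi\db_\J u=(i\,\db_+u)\oplus(-i\,\db_-u).$$
By \eqref{e:cocycle}, $a_u$ is closed if and only if $Pu=0$. The classes of these sections form the \emph{reduced Lie algebra} $\fg_0$ of \cite{Go3}. To describe the other classes, let
$$\cH_\pm=\{\alpha\in\Omega^{0,1}_\pm:\ \db_\pm\alpha=0,\ \delta\alpha=0\}$$
be the spaces of weighted harmonic $(0,1)$-forms.

\begin{lemma}\label{l:normal}
Every class in $\fg_\J$ has a unique representative $(\alpha\oplus\beta)+a_u$ with $\alpha\in\cH_+$, $\beta\in\cH_-$ and $\int u=0$. Such a section is closed if and only if
\begin{equation}\label{e:normal}
D_+''\alpha-D_-''\beta+2iPu=0 .
\end{equation}
If the class is an eigenvector of $L_Z$ for a symmetry $Z$, then $\alpha$, $\beta$ and $u$ satisfy the same eigenvalue equation.
\end{lemma}
\begin{proof}
By \eqref{e:cocycle} and Hodge theory for $\db_\pm$, a closed section has the form $(\alpha+\db_+v)\oplus(\beta+\db_-w)$ with $\alpha,\beta$ harmonic and $\int v=\int w=0$. Subtract $\frac12\db_\J(v+w)$ and put $u=(v-w)/2i$.

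If $(\alpha\oplus\beta)+a_u=\db_\J v$, then $\alpha=\beta=0$ and $\db_\pm(v\mp iu)=0$. So $u$ is constant, hence zero. This proves uniqueness, which implies the last claim. Equation \eqref{e:normal} is \eqref{e:cocycle}.
\end{proof}

We call $(\alpha,\beta,u)$ the \emph{normal form} of the class.

\subsection{The real Lie algebra $\fk$}
Define
$$\fk=\{[a_u]:\ u\in C^\infty(M,\R),\ Pu=0,\ \xi u=0\}.$$

\begin{proposition}\label{p:k}
For $u$ as in this definition, $X_u$ is a symmetry, $[\J_\psi du,\cdot\,]=L_{X_u}$, and $\rho([a_u])=L_{X_u}$. The space $\fk$ is the Lie algebra of a compact group, and $\fk^\C=\fk\oplus i\fk$ is a reductive subalgebra of $\fg_\J$.
\end{proposition}
\begin{proof}
The real section $\J_\psi du=a_u+\ol{a_u}$ preserves $\J$. It acts in the same way as $\J_\psi du-i\,du\in\Gamma(\cL_\psi)$, so it preserves $\J_\psi$ as well. By Lemma \ref{l:killing} it acts as $L_{X_u}$, and $X_u$ preserves $g$, $H$ and $I_\pm$. By \eqref{e:Nfun} and $\xi u=0$, it also preserves $\mu$.

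If $v$ is a second such function, the bracket of $[a_u]$ and $[a_v]$ is $[L_{X_u}a_v]=[a_{X_uv}]$, which lies in $\fk$. The $L^2$-product of potentials of mean zero is an invariant inner product on $\fk$, so $\fk$ is a compact Lie algebra. Finally $\fk\cap i\fk=0$ by Lemma \ref{l:normal}.
\end{proof}

\subsection{The central subalgebra $\fa$}
The manifolds $(M,I_\pm)$ need not be K\"ahler. The next lemma replaces the fact that harmonic $(0,1)$-forms on a compact K\"ahler manifold are closed.

\begin{lemma}\label{l:harm}
For $\alpha\in\cH_+$ and $\beta\in\cH_-$,
$$(N\alpha,\alpha)=\|D_+'\alpha\|^2,\qquad (N\beta,\beta)=\|D_-'\beta\|^2 .$$
\end{lemma}
\begin{proof}
We have $\alpha\in\cA^{1,0}$, $\square_1\alpha=0$ and $d_2^*\alpha=0$. So \eqref{e:bkn} and \eqref{e:d12} give $(N\alpha,\alpha)=\|d_2\alpha\|^2=\|D_+'\alpha\|^2$. Likewise $\ol\beta\in\cA^{0,1}$ and $\square_2\ol\beta=0$, so $(N\ol\beta,\ol\beta)=-\|d_1\ol\beta\|^2=-\|D_-'\beta\|^2$. Since $N$ is imaginary and symmetric, $(N\ol\beta,\ol\beta)=-(N\beta,\beta)$.
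\end{proof}

Put $\cH^0_\pm=\cH_\pm\cap\ker N$. Let $\fa\subset\fg_\J$ be the complex subspace of classes with normal form $(\alpha,\beta,0)$, where $\alpha\in\cH^0_+$ and $\beta\in\cH^0_-$.

\begin{proposition}\label{p:a}
We have $\rho(\fa)=0$. In particular $\fa$ is central in $\fg_\J$.
\end{proposition}
\begin{proof}
Let $a=\alpha\oplus\beta$ be as above. Lemma \ref{l:harm} and \eqref{e:normal} give
$$D_+\alpha=D_+''\alpha=D_-''\beta=D_-\beta .$$
By Lemma \ref{l:killing}, the section $a+\ol a$ acts as $L_Z$, where $Z=\operatorname{Re}(\alpha-\beta)^\sharp$ preserves $g$ and $H$. The field $Z$ preserves $I_\pm$ because $a+\ol a$ preserves $\J$. It preserves $\mu$ because $\delta\alpha=\delta\beta=0$. So $Z$ is a symmetry and $\rho([a])$ is skew-Hermitian. The same argument applies to $ia$, so $i\rho([a])$ is also skew-Hermitian. Hence $\rho([a])=0$.
\end{proof}

\section{Constant scalar curvature (Matsushima--Lichnerowicz type theorems)}\label{s:main}

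The first two propositions of this section do not require $S$ to be constant. Put $\chi=-\frac12X_S$. For $\lambda=0$ the following formula is the one that the moment map provides in \cite{Go3,ASU2}. The term $\lambda\|du\|^2$ is what controls the other weights.

\begin{proposition}\label{p:key}
If $u$ is a complex function with $Nu=\lambda u$, $\lambda\in\R$, then
$$\|P\ol u\|^2-\|Pu\|^2=\lambda\|du\|^2+(i\chi u,u).$$
\end{proposition}
\begin{proof}
The only type that $D_+\db_+u$ and $D_-\db_-u$ have in common is $\Lambda^{0,1}_+\otimes\Lambda^{0,1}_-$, where both equal $Pu$. So \eqref{e:yano} gives
$$\|Pu\|^2=(D_+\db_+u,D_-\db_-u)=(\delta\db_+u,\delta\db_-u)-\int R(\db_+u,\pa_-\ol u).$$
Replacing $u$ by $\ol u$ gives
$$\|P\ol u\|^2=(\delta\pa_-u,\delta\pa_+u)-\int R(\db_+\ol u,\pa_-u).$$
By \eqref{e:type}, the two integrands equal $R(\db_+u,d\ol u)$ and $R(d\ol u,\pa_-u)$. Hence, by \eqref{e:b2},
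\begin{align*}
\|Pu\|^2&=(\delta\db_+u,\delta\db_-u)+\int\ol u\,\big(\la R,D_+\db_+u\ra+\tfrac12\la dS,\db_+u\ra\big),\\
\|P\ol u\|^2&=(\delta\pa_-u,\delta\pa_+u)+\int\ol u\,\big(\la R,D_-\pa_-u\ra+\tfrac12\la dS,\pa_-u\ra\big).
\end{align*}
We subtract the first line from the second.

By \eqref{e:type} and its conjugate, the terms containing $R$ involve only $D_+'\db_+u$ and $D_-''\pa_-u$. Each of these is the $\Lambda^{0,1}_+\otimes\Lambda^{1,0}_-$-component of $D_+du=D_-du$, so these terms cancel.

By \eqref{e:ham}, the terms containing $dS$ contribute $\frac i2\int\ol u\,X_uS=(i\chi u,u)$.

By \eqref{e:Nfun}, the remaining terms contribute
$$(Nu,\delta\pa_+u)+(\delta\db_+u,Nu)=\lambda\big(\|\pa_+u\|^2+\|\db_+u\|^2\big)=\lambda\|du\|^2 .\qedhere$$
\end{proof}

\begin{proposition}\label{p:orth}
Let $(\alpha,\beta,u)$ be the normal form of a class, with $\alpha\in\cH^0_+$ and $\beta\in\cH^0_-$. If $\la dS,\alpha\ra=\la dS,\beta\ra=0$, then $Pu=0$ and $[\alpha\oplus\beta]\in\fa$.
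\end{proposition}
\begin{proof}
By Lemma \ref{l:harm}, the tensors $D_+\alpha$ and $D_-\beta$ lie in $\Lambda^{0,1}_+\otimes\Lambda^{0,1}_-$. So $\la R,D_+\alpha\ra=\la R,D_-\beta\ra=0$ by \eqref{e:type}. We now use \eqref{e:yano} with $\delta\alpha=\delta\beta=0$, then \eqref{e:type}, then \eqref{e:b2}:
\begin{align*}
(D_+''\alpha,Pu)&=\int\la D_+\alpha,D_-\pa_-\ol u\ra=-\int R(\alpha,d\ol u)=\frac12\int\ol u\,\la dS,\alpha\ra=0,\\
(D_-''\beta,Pu)&=\int\la D_+\pa_+\ol u,D_-\beta\ra=-\int R(d\ol u,\beta)=\frac12\int\ol u\,\la dS,\beta\ra=0 .
\end{align*}
Taking the product of \eqref{e:normal} with $Pu$ gives $Pu=0$. Then \eqref{e:normal} says that $\alpha\oplus\beta$ is closed.
\end{proof}

\begin{theorem}\label{t:main}
Let $(M,\J,\J_\psi)$ be a compact connected twisted generalized K\"ahler manifold with an adapted volume form whose scalar curvature is constant. Let $\fg(\lambda)$ be the $\lambda$-eigenspace of $iL_\xi$ on $\fg_\J$. Then $\fg(\lambda)=0$ for $\lambda<0$, and $\fg(0)=\fa\oplus\fk^\C$ is reductive. The sum $\fn=\bigoplus_{\lambda>0}\fg(\lambda)$ is a nilpotent ideal, and
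$$\fg_\J=\fa\oplus(\fk^\C\ltimes\fn).$$
\end{theorem}
\begin{proof}
Let $(\alpha,\beta,u)$ be the normal form of a class in $\fg(\lambda)$ with $\lambda\le0$. By Lemma \ref{l:normal}, $N$ acts on each of $\alpha,\beta,u$ by $\lambda$. If $\lambda<0$, Lemma \ref{l:harm} gives $\alpha=\beta=0$. So in all cases $\alpha\in\cH^0_+$ and $\beta\in\cH^0_-$. Proposition \ref{p:orth} gives $Pu=0$ and $[\alpha\oplus\beta]\in\fa$. Proposition \ref{p:key} then becomes
$$\|P\ol u\|^2=\lambda\|du\|^2 .$$
If $\lambda<0$, this forces $u=0$, and the class is zero. If $\lambda=0$, it gives $P\ol u=0$. The real and imaginary parts of $u$ are then killed by $P$ and by $\xi$, so $[a_u]\in\fk^\C$.

Conversely, $\fa$ and $\fk^\C$ lie in $\fg(0)$, and they meet trivially by Lemma \ref{l:normal}. Their sum is reductive by Propositions \ref{p:k} and \ref{p:a}. The remaining claims follow from $[\fg(\lambda),\fg(\lambda')]\subset\fg(\lambda+\lambda')$ and the centrality of $\fa$.
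\end{proof}

\begin{theorem}\label{t:closed}
Let $(M,\J,\J_\psi)$ be a compact connected twisted generalized K\"ahler manifold such that $\J_\psi$ is defined by a $d_H$-closed pure spinor $\psi$. If the scalar curvature for $\mu=\kappa^{-1}\la\psi,\ol\psi\ra_s$ is constant, then $\fg_\J=\fa\oplus\fk^\C$ is reductive. In particular $\fg_\J$ is reductive for every compact generalized K\"ahler manifold of symplectic type with constant scalar curvature.
\end{theorem}
\begin{proof}
Here $\zeta=0$. So $\mu$ is adapted and $\xi=0$, and Theorem \ref{t:main} applies with $\fn=0$.
\end{proof}

When $\xi\ne0$, the next theorem gives obstructions that require no knowledge of $\xi$. Recall that a Lie algebra is unimodular if $\operatorname{tr}\ad x=0$ for all $x$.

\begin{theorem}\label{t:inner}
In the situation of Theorem \ref{t:main}, suppose that $H$ is exact, or that $c_1(K_\psi)\in\R\,c_1(K_\J)$ in $H^2(M,\R)$. Then $iL_\xi$ is an inner derivation of $\fg_\J$, and the following hold.
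\begin{enumerate}
\item Every unimodular direct factor of $\fg_\J$ is reductive. Moreover, $\fg_\J$ is reductive if and only if it is unimodular, if and only if $\fn=0$.
\item Every central element of $\fg_\J$ acts diagonalizably on $H^\bullet_\J$.
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices for the first claim to find a global real section $e$ of $E$ that preserves $\J$ and induces $L_\xi$ on $\fg_\J$. Indeed, then $e=a+\ol a$ with $a$ closed, and $N=\ad z$ for $z=i[a]$.

If $H=dB$, average $B$ over the closure of the flow of $\xi$ in the isometry group, so that $L_\xi B=0$. Then $e=\xi-\iota_\xi B$ satisfies $[e,\cdot\,]=L_\xi$.

Suppose instead that $c_1(K_\psi)=t\,c_1(K_\J)$. On a good cover choose normalized generators of $K_\psi$ and $K_\J$. Let $\zeta_j$ and $\eta_j$ be the corresponding imaginary sections. The differences $i(\zeta_j-\zeta_k)$ and $i(\eta_j-\eta_k)$ are \v Cech cocycles of closed real $1$-forms. Under $H^1(M,\Omega^1_{\rm closed})\cong H^2(M,\R)$ they represent the two Chern classes, up to a common nonzero factor. So there are closed real $1$-forms $\theta_j$ such that $e=2i(\zeta_j-t\eta_j)+\theta_j$ is global. The operator $[\eta_j,\cdot\,]$ preserves $\J$. By Proposition \ref{p:kahler} for the pair $(\J_\psi,\J)$, it acts on the complex of $\J$ as an anticommutator with $\db_\J$, hence trivially on $\fg_\J$. Thus $e$ has the required properties.

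(1) Let $\fg_\J=\fg_1\oplus\fg_2$ be a sum of ideals with $\fg_1$ unimodular. Then $N=\ad z$ preserves $\fg_1$ and has trace zero on it. Its eigenvalues are nonnegative, so $\fg_1\subset\fg(0)$. An ideal of a reductive Lie algebra is reductive. Taking $\fg_1=\fg_\J$ gives the equivalences, since reductive Lie algebras are unimodular.

(2) A central element $x$ is killed by $N=\ad z$. So $x=x_0+k_1+ik_2$ with $x_0\in\fa$ and $k_1,k_2\in\fk$. From $[k_1,x]=0$ we get $[k_1,k_2]=0$. By Propositions \ref{p:k} and \ref{p:a}, $\rho(x)=\rho(k_1)+i\rho(k_2)$, where $\rho(k_1)$ and $\rho(k_2)$ are commuting skew-Hermitian operators.
\end{proof}

\section{Obstructions on $\C P^2\times Y$ and examples}\label{s:ex}

A holomorphic Poisson structure $\sigma$ on $\C P^2$ is given by a cubic form $F(z_0,z_1,z_2)$. It defines a generalized complex structure $\J_\sigma$ whose canonical bundle is isomorphic to $K_{\C P^2}$. The Lie algebroid complex of $\J_\sigma$ is the Dolbeault resolution of the holomorphic Poisson complex \cite{LSX}, and holomorphic Poisson vector fields act on it by Lie derivatives. The sheaves $\wedge^pT_{\C P^2}$ have no higher cohomology. Viewing $\mathfrak{sl}_3$ as the traceless linear vector fields on $\C^3$, we therefore have
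$$\fg_{\J_\sigma}=\{A\in\mathfrak{sl}_3:AF=0\},\qquad H^2_{\J_\sigma}=\{\text{cubic forms}\}/\mathfrak{sl}_3F .$$

\begin{theorem}\label{t:cp2}
Let $F$ be one of $z_0z_1(z_0+z_1)$, $z_0^2z_1$, $z_0^3$. Let $(Y,\J_Y,\J'_Y)$ be a compact connected twisted generalized K\"ahler manifold with $b_2(Y)=0$, possibly a point. Then $\J=\J_\sigma\times\J_Y$ belongs to generalized K\"ahler structures $(\J,\J_\psi)$ on $M=\C P^2\times Y$, but none of them has an adapted volume form with constant scalar curvature.
\end{theorem}
\begin{proof}
By Goto's stability theorem \cite{Go1}, $\J_{t\sigma}$ belongs to a generalized K\"ahler structure for small $t>0$. Since $F$ does not involve $z_2$, the structures $t\sigma$ and $\sigma$ are projectively equivalent. Taking the product with $Y$ proves the first claim.

Suppose that some $(\J,\J_\psi)$, not necessarily a product, has an adapted volume form with constant scalar curvature. The class $c_1(K_\J)$ spans $H^2(M,\R)$, so Theorem \ref{t:inner} applies. On each factor $H^0=\C$, because $\db_\J$-closed functions are $I_+$-holomorphic. The K\"unneth formula for elliptic complexes gives $\fg_\J=\fg_{\J_\sigma}\oplus\fg_{\J_Y}$ and a $\fg_{\J_\sigma}$-equivariant inclusion $H^2_{\J_\sigma}\subset H^2_\J$. Write $\pa_j=\pa/\pa z_j$.

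If $F=z_0^3$, then $\fg_{\J_\sigma}\cong\mathfrak{sl}_2\ltimes\C^2$. This algebra is perfect, hence unimodular, and it is not reductive. This contradicts Theorem \ref{t:inner}(1).

If $F=z_0z_1(z_0+z_1)$, then $\fg_{\J_\sigma}$ is spanned by $z_0\pa_2$ and $z_1\pa_2$. If $F=z_0^2z_1$, it is spanned by these two fields and $z_0\pa_0-2z_1\pa_1+z_2\pa_2$. In both cases $V=z_0\pa_2$ is central and acts nilpotently on cubic forms. Elements of $\mathfrak{sl}_3F$ have degree at most one in $z_2$, whereas $Vz_2^3=3z_0z_2^2$. So $V$ acts on $H^2_{\J_\sigma}$ as a nonzero nilpotent operator. This contradicts Theorem \ref{t:inner}(2).
\end{proof}

One may take for $Y$ the groups $S^3\times S^1$, $S^3\times S^3$ or $SU(3)$ with their standard structures \cite{Gu3}. Then $M$ has no symplectic form. The three cubics are those of Figures 7--9 in \cite{Go3}. For the first of them $\fg_{\J_\sigma}$ is abelian, so reductivity of the abstract Lie algebra gives no obstruction. This is why we use the action on $H^2_\J$.

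\begin{remark}
Adaptedness cannot be omitted. On any compact generalized K\"ahler manifold, let $e^{-f/2}$ be a positive first eigenfunction of $-4\Delta+\Scal-\frac1{12}|H|^2$. Then $e^{-f}dV_g$ has constant scalar curvature. This applies in particular to the manifolds of Theorem \ref{t:cp2}.
\end{remark}

\begin{example}
The ideal $\fn$ can be nonzero. The following metric is of the kind constructed on ruled surfaces by Inoue \cite{In}. We include the short verification.

Let $g_0$ be the round metric of area $2\pi$ on $\C P^1$, and let $\vartheta$ be a connection form on the Hopf bundle whose curvature is the area form. Calabi's ansatz
$$g=x\,g_0+\Theta(x)^{-1}dx^2+\Theta(x)\vartheta^2,\qquad 1<x<2,$$
defines a K\"ahler metric on the blow-up of $\C P^2$ at a point if $\Theta$ is smooth on $[1,2]$, positive inside, zero at both ends, and $\Theta'(1)=-\Theta'(2)=2$. Take $I_+=I_-$, $H=0$ and $f=cx$. Since $x$ is a Killing potential, $\Ric+\nabla^2f$ has type $(1,1)$. So $\mu$ is adapted by Proposition \ref{p:adapted}.

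We have $x\Scal=4-(x\Theta)''$, $x\Delta x=(x\Theta)'$ and $|dx|^2=\Theta$. With $\Phi=e^{-cx}x\Theta$, the equation $S=s$ becomes $\Phi''=(4-sx)e^{-cx}$. Solve it with $\Phi(1)=0$ and $\Phi'(1)=2e^{-c}$. The conditions at $x=2$ are then $A(c)=sB(c)$ and $A'(c)=sB'(c)$, where
$$A(c)=4\int_1^2e^{-cx}dx+2e^{-c}+4e^{-2c},\qquad B(c)=\int_1^2xe^{-cx}dx .$$
Since $A/B\to\infty$ as $c\to\pm\infty$, we can take $c$ to be a minimum point of $A/B$ and $s$ the minimum value. If $\Phi$ were not positive on $(1,2)$, then $\Phi'$ would take the signs $+,-,+,-$ in turn. This is impossible because $\Phi''$ changes sign at most once.

So Theorem \ref{t:main} applies. Here $\fg_\J=H^0(M,T^{1,0})\cong\mathfrak{gl}_2\ltimes\C^2$ is not reductive, and hence $\fn\ne0$.
\end{example}

A \emph{steady gradient generalized K\"ahler--Ricci soliton} is a generalized K\"ahler structure with a volume form for which $R=0$. Non-K\"ahler examples exist on Hopf surfaces \cite{SU}. It is shown in \cite{ASU2} that solitons have constant scalar curvature, and that their volume forms are adapted when the type is generically symplectic.

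\begin{proposition}
Every compact steady gradient generalized K\"ahler--Ricci soliton satisfies the hypotheses of Theorem \ref{t:main}, and its Lie algebras $\fg_\J$ and $\fg_{\J_\psi}$ are abelian.
\end{proposition}
\begin{proof}
By \eqref{e:bianchi}, $S$ is constant. Exchanging $\J$ and $\J_\psi$ does not change $R$, so Proposition \ref{p:adapted} shows that $\mu$ is adapted for both orders. It therefore suffices to treat $\fg_{\J_\psi}=H^1(\cA)$. We use the Tian--Todorov argument (cf.\ \cite{Li}).

By Proposition \ref{p:adapted}, the Laplacian of $d_\psi$ is $\square_1+\square_2$. So harmonic elements are killed by $d_j$ and $d_j^*$, hence by $\cD$ and its adjoint. Let $a,a'\in\cA^1$ be harmonic. Since $\{\zeta,a\}$ is a scalar,
$$[a,a']=[\{\cD,a\},a']\,1=\cD(a\wedge a').$$
This closed element is orthogonal to all harmonic elements, so it is exact.
\end{proof}

\section{Generalized extremal K\"ahler manifolds}\label{s:ext}

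As in \cite{Go3,ASU2}, a structure with an adapted volume form is \emph{extremal} if $PS=0$. Since $\xi S=0$, we then have $[a_S]\in\fk$, and $\chi=-\frac12X_S$ is a symmetry. So $iL_\xi$ and $iL_\chi$ are commuting diagonalizable derivations of $\fg_\J$ with real eigenvalues. Denote their joint eigenspaces by $\fg(\lambda,\nu)$.

\begin{lemma}\label{l:ext}
Let $v$ be a real function with $Pv=0$ and $\xi v=0$. Then $\la dv,\alpha\ra=0$ and $L_{X_v}\alpha=0$ for every $\alpha$ in $\cH^0_+$ or in $\cH^0_-$.
\end{lemma}
\begin{proof}
Let $\alpha\in\cH^0_+$ and $a=\alpha\oplus0\in\cA^{1,0}$. Then $d_\psi a=0$ by Lemma \ref{l:harm}. By Proposition \ref{p:k}, $L_{X_v}=[x,\cdot\,]$ for $x=\J_\psi dv-i\,dv\in\Gamma(\cL_\psi)$. Cartan's formula gives
$$L_{X_v}a=d_\psi h,\qquad h=2\la a,x\ra_E=-i\la dv,\alpha\ra .$$
The left side lies in $\cA^{1,0}$, so $\pa_-h=0$ and $h$ is constant. Its integral vanishes because $\delta\alpha=0$. Hence $h=0$ and $L_{X_v}\alpha=0$.

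For $\alpha\in\cH^0_-$ apply the same argument to $a=0\oplus\ol\alpha\in\cA^{0,1}$. In this case $h=i\la dv,\ol\alpha\ra$ and $\db_+h=0$.
\end{proof}

Let $\lambda_1>0$ be the first nonzero eigenvalue of $\delta d$ on functions.

\begin{theorem}\label{t:ext}
Let $(M,\J,\J_\psi)$ be a compact connected twisted generalized K\"ahler manifold that is extremal for an adapted volume form. Then
$$\fg_\J=(\fa\oplus\fk^\C)\oplus\bigoplus_{(\lambda,\nu)\ne(0,0)}\fg(\lambda,\nu),$$
where $\fg(0,0)=\fa\oplus\fk^\C$ is reductive and $\fa$ is central. Every weight with $\lambda\le0$ satisfies $\nu\ge\lambda_1|\lambda|$. In particular:
\begin{enumerate}
\item If $\xi=0$, as in the symplectic type case, then $\fg_\J=\fa\oplus\fk^\C\oplus\bigoplus_{\nu>0}\fg(0,\nu)$.
\item If $\chi=c\,\xi$ for a constant $c>-\lambda_1$, then all conclusions of Theorem \ref{t:main} hold.
\end{enumerate}
\end{theorem}
\begin{proof}
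Let $(\alpha,\beta,u)$ be the normal form of a nonzero class in $\fg(\lambda,\nu)$ with $\lambda\le0$. By Lemma \ref{l:harm}, $\alpha\in\cH^0_+$ and $\beta\in\cH^0_-$. Lemma \ref{l:ext} with $v=S$ shows that $L_\chi$ kills $\alpha$ and $\beta$, and that Proposition \ref{p:orth} applies. So $Pu=0$ and $[\alpha\oplus\beta]\in\fa$. Since $\int u=0$, Proposition \ref{p:key} gives
$$0\le\|P\ol u\|^2=\lambda\|du\|^2+\nu\|u\|^2\le(\lambda\lambda_1+\nu)\|u\|^2 .$$
If $(\lambda,\nu)\ne(0,0)$, then $\alpha=\beta=0$. So $u\ne0$, and $\nu\ge\lambda_1|\lambda|$. If $(\lambda,\nu)=(0,0)$, then $P\ol u=0$, and the class lies in $\fa\oplus\fk^\C$.

Conversely, $\fa\subset\fg(0,0)$ by Lemma \ref{l:ext}. If $[a_v]\in\fk$ with $v$ real, then $X_Sv=-X_vS=0$ because $X_v$ is a symmetry. So $\fk^\C\subset\fg(0,0)$.

Statement (1) is the case $\lambda=0$ of the inequality. In (2) we have $\nu=c\lambda$, so a weight with $\lambda<0$ would give $c\le-\lambda_1$.
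\end{proof}

For a shrinking K\"ahler--Ricci soliton $\Ric+\nabla^2f=g$ one has $\chi=-\xi$. The decomposition in that case is due to Tian and Zhu \cite{TZ}.

\end{document}
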